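\documentclass[11pt,prd,notitlepage,tightenlines,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\LF}{{\rm LF}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{Two-body currents in radiative transitions between $0^{-+}$ and $1^{--}$
heavy quarkonia on the light front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the two-body currents that complete the light-front overlap formulas
for the magnetic dipole transition form factor of heavy quarkonia through order
$v^2$. The derivation starts from the Breit--Pauli Hamiltonian with an arbitrary
static potential. It covers all radial excitations, S- and D-wave vector mesons,
and spacelike momentum transfers from zero up to $Q\sim mv$. The extraction from
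$J^+$ and the extraction from the transverse current each acquire a local term
built from the potential, after which they agree. For hindered transitions with
a real photon these terms are of the same order as the amplitude itself. They
are not supplied by the ``self-consistent'' replacement of the meson mass by the
invariant mass. We give them in closed form for Coulomb states. The corrected
form factor reproduces the known potential NRQCD amplitudes at $Q^2=0$ and the
hard-scattering amplitude for $mv\ll Q\ll m$. The one-body formulas fail both
tests at order $v^2$.
\end{abstract}
\maketitle

\section{Introduction}

Magnetic dipole (M1) transitions between vector ($\cV$) and pseudoscalar ($\cP$)
quarkonia test the relativistic structure of a bound state. In an allowed
transition, such as $J/\psi\to\eta_c\gamma$, the form factor $\hat V(0)$ tends to
2 when the quark velocity $v$ is small. In a hindered transition, such as
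$\Upsilon(2S)\to\eta_b\gamma$, it starts at order $v^2$. A formula that misses a
term of order $v^2$ therefore has no controlled accuracy for hindered decays.

Li, Li, Maris and Vary~\cite{LLMV} computed $\hat V(Q^2)$ from light-front
wavefunctions (LFWFs) obtained in Basis Light-Front Quantization (BLFQ). They
compared the traditional extraction from $J^+$~\cite{Jaus,Choi}, which we call
$\hat V_+$, with an extraction $\hat V_R$ from the transverse current and the
$m_j=0$ vector state. The two differed by up to two orders of magnitude. They
recommended $\hat V_R$, since it involves the dominant spin components, and later
studied its frame dependence~\cite{Frame}. Ridwan, Arifi and Mart~\cite{RAM}
brought the two extractions into agreement in the light-front quark model by
replacing the meson masses with invariant masses. All these calculations use
one-body currents.

In the equal-time approach, the order-$v^2$ amplitude for real photons is known.
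It was found in potential models~\cite{Grotch}, and established in potential
NRQCD (pNRQCD) by Brambilla, Jia and Vairo~\cite{BJV}; see also
Ref.~\cite{PS}. Exchange currents are known to matter there~\cite{BJV,Lahde}.
The pNRQCD result rests on the multipole expansion, so it does not give the form
factor at $Q\sim mv$. Relativistic corrections at finite momentum transfer have a
long history for the deuteron~\cite{Friar}. For that system, Desplanques,
Karmanov and Mathiot~\cite{DKM} related exchange currents to extra components of
the LFWF and to contact terms. We use both ideas.

In this work we determine what the light-front formulas leave out at order
$v^2$, for all $Q\lesssim mv$. For S waves with quark mass $m$ and static
potential $U(r)$, the result is
\begin{align}
\hat V(Q^2)&\simeq\hat V_+(Q^2)+\int\!\dd r\,r^2R_\cP R_\cV
\Big[2\kappa j_0(\rho)-\frac{rU'}{m}\frac{j_1(\rho)}{\rho}\Big],
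\label{eq:Splus}\\
\hat V(Q^2)&\simeq\hat V_R(Q^2)+\int\!\dd r\,r^2R_\cP R_\cV
\Big[\Big(2\kappa+\frac Um\Big)j_0(\rho)-\frac{rU'}{m}\frac{j_1(\rho)}{\rho}\Big].
\label{eq:SR}
\end{align}
Here $\rho=Qr/2$, $R_{\cP,\cV}$ are the radial wavefunctions, and $\kappa$ is the
anomalous magnetic moment of the quark. Throughout, $\simeq$ means equality
through order $v^2$. Equations~\eqref{eq:mainplus} and \eqref{eq:mainR} give the
general result, including D waves. To our knowledge neither these two-body
currents nor the order-$v^2$ quarkonium form factor at $Q\sim mv$ has been given
before.

Section~\ref{sec:TFF} sets up the Hamiltonian, the LFWFs and the one-body
formulas. The two-body currents are derived in Sec.~\ref{sec:2b} and applied in
Sec.~\ref{sec:results}. Section~\ref{sec:checks} contains two independent
checks, and Sec.~\ref{sec:summary} the conclusions.

\section{Transition form factors on the light front}\label{sec:TFF}

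\subsection{Transition form factor and kinematics}

By charge conjugation it suffices to couple the photon to the quark, to which we
give unit charge. The form factor is defined by
\begin{equation}
\langle\cP(P')|J^\mu(0)|\cV(P,e)\rangle=\frac{\hat V(Q^2)}{\bar m}\,
\epsilon^{\mu\alpha\beta\sigma}P'_\alpha P_\beta e_\sigma,
\qquad \bar m=\frac{m_\cP+m_\cV}{2}.
\end{equation}
For a quark of fractional charge $\mathcal Q_f$ and photon energy $k_\gamma$, the
width is $\Gamma(\cV\to\cP\gamma)=\frac43\alpha\mathcal Q_f^2k_\gamma^3|\hat
V(0)|^2/\bar m^2$.

We use the Drell--Yan frame, $q^+=0$, with the vector meson at rest:
\begin{equation}
q=P'-P,\qquad q^0=\nu,\qquad \vec q=(Q,0,-\nu).
\end{equation}
At leading order $\nu=\omega+Q^2/4m$, where $\omega=m_\cP-m_\cV$. Choosing the
phase so that $\hat V(0)\to2$ for allowed transitions, we have
\begin{equation}\label{eq:rest}
\langle J^0\rangle=0,\qquad
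\langle\vec\epsilon\cdot\vec J\,\rangle
=i\,\frac{m_\cV}{\bar m}\,\hat V\;\vec e\cdot(\vec q\times\vec\epsilon\,).
\end{equation}
The current between states normalized to unity is $j^\mu=\langle
J^\mu\rangle/(2m_\cV N)$, with $N=\sqrt{1+\nu/m_\cV}$.

\subsection{Effective Hamiltonian}\label{sec:H}

We count $p\sim1/r\sim mv$, $U\sim\nu\sim mv^2$, $Q\lesssim mv$ and, as in
Ref.~\cite{BJV}, $\kappa\sim v^2$. The leading internal Hamiltonian is
$H_0=p^2/m+U(r)$, with $\vec r=\vec x_1-\vec x_2$. At order $mv^4$ there are
spin-independent, spin-spin and tensor terms, whose form we shall not need, and
the spin-orbit interaction~\cite{EF}
\begin{equation}\label{eq:SO}
H_{\rm SO}=\frac{U'+2U_1'}{4m^2r}
\big(\vec\sigma_1\!\cdot\vec r\times\vec p_1-\vec\sigma_2\!\cdot\vec r\times\vec p_2\big)
+\frac{U_2'}{2m^2r}
\big(\vec\sigma_2\!\cdot\vec r\times\vec p_1-\vec\sigma_1\!\cdot\vec r\times\vec p_2\big).
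\end{equation}
Poincar\'e invariance requires $U_2'-U_1'=U'$~\cite{Gromes}. The photon enters
through $\vec p_1\to\vec p_1-\vec A(\vec x_1)$ and through
\begin{equation}\label{eq:Hem}
A^0-\frac{1+\kappa}{2m}\vec\sigma_1\!\cdot\vec B
+\frac{\{p_1^2,\vec\sigma_1\!\cdot\vec B\}}{8m^3}
-\frac{\vec\nabla\cdot\vec E
+\vec\sigma_1\!\cdot(\vec E\times\vec p_1-\vec p_1\times\vec E)}{8m^2}.
\end{equation}
These are the couplings of weakly coupled quarkonium used in
Refs.~\cite{BJV,PS}, without the multipole expansion of the photon field. They
are our dynamical input. Corrections of order $\alpha_sv^2$, including those from
ultrasoft gluons, are omitted, and so is annihilation.

The internal wavefunction of a meson with momentum $\vec q$ is obtained from that
at rest by the operator~\cite{KF,Friar}
\begin{equation}\label{eq:boost}
1+\frac{\vec q^{\,2}+2(\vec q\cdot\vec r)(\vec q\cdot\vec\nabla)}{16m^2}
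-\frac{i(\vec\sigma_1-\vec\sigma_2)\cdot(\vec p\times\vec q\,)}{8m^2}.
\end{equation}
The two corrections are the Lorentz contraction and the Wigner rotation. An
interaction-dependent term $\propto U\,\vec r\cdot\vec q$ is odd under particle
exchange and is absent for equal masses.

We write a spin state as $(s+\vec\sigma_1\cdot\vec T)|{\rm singlet}\rangle$ and
represent it by the matrix $\Psi=s+\vec\sigma\cdot\vec T$. The rest-frame
eigenfunctions, including their order-$v^2$ corrections, are
\begin{equation}
\Psi_\cP=\phi(r),\qquad \Psi_\cV=\vec\sigma\cdot\vec W,\qquad
\vec W=\vec e\,f_1(r)+\vec r\,(\vec r\cdot\vec e\,)f_2(r).
\end{equation}
The abbreviations used below are
\begin{gather}
\av{X}=\int\!\dd^3r\,\phi^*X,\qquad \cE=e^{iQr_x/2},\qquad
\vec u=\vec p+\frac{\vec q}{2},\qquad \Theta=r_z\partial_zU,\\
\cB=\Big[1-\frac{\vec q^{\,2}+2(\vec q\cdot\vec r)(\vec q\cdot\vec\nabla)}{16m^2}\Big]
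e^{i\vec q\cdot\vec r/2}.
\end{gather}
In terms that are already of order $v^2$, we may set $\cB=\cE$ and $u_z=p_z$.

Two rules will be used repeatedly. Let $F$ be a component of $\vec W$ and $A$ any
operator. The Schr\"odinger equation gives, at leading order,
\begin{equation}\label{eq:eom}
\nu\av{e^{i\vec q\cdot\vec r/2}AF}
=\av{e^{i\vec q\cdot\vec r/2}\big(\tfrac1m\vec q\cdot\vec u\,A+[H_0,A]\big)F}.
\end{equation}
The same holds for $\cE$, with $\vec q\cdot\vec u$ replaced by $Qu_x$. Since
$\phi$ is spherically symmetric and $L_y\cE=\cE\Lambda$, we also have
\begin{equation}\label{eq:Lambda}
\av{\cE\Lambda AF}=0,\qquad \Lambda=u_xr_z-r_xp_z.
\end{equation}

\subsection{Light-front wavefunctions}\label{sec:LFWF}

Let $x$ be the momentum fraction of the quark. Define $k_z=(2x-1)E_k$,
$E_k=\sqrt{m^2+\vec k^2}$, $m_\perp=\sqrt{m^2+k_\perp^2}$ and $\vec a=\hat
z\times\vec k$. The valence LFWF is the unitary image of the rest-frame
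wavefunction,
\begin{equation}\label{eq:LFWF}
\psi=R(\vec k)\,\Psi_\LF R^\dagger(-\vec k),\qquad
\Psi_\LF=\sqrt{E_k}\,(e^{iG}\Psi)(\vec k),\qquad
G=\frac1{8m}\sum_{i=x,y}\{p_i,\,r_z^2\partial_iU\}.
\end{equation}
It is normalized with the measure
$\int[\dd k]=\int\dd x\,\dd^2k_\perp/[2x(1-x)(2\pi)^3]$. The Melosh
rotation~\cite{Melosh} is
\begin{equation}
R(\vec k)=\frac{m+E_k+k_z+i\vec\sigma\cdot\vec a}{\sqrt{2(m+E_k)(E_k+k_z)}}.
\end{equation}

The generator $G$ is fixed by the usual requirement that the Drell--Yan--West
formula~\cite{DYW} give the spin-independent plus current. With $\vec
k'_\perp=\vec k_\perp+(1-x)Q\hat x$, we show in Appendix~\ref{app:DYW} that
\begin{equation}\label{eq:DYW}
S[F]\equiv\int[\dd k]\,\phi_\LF^*(\vec k'_\perp,x)F_\LF(\vec k_\perp,x)
\simeq N\av{\cB\,(1+u_z/m)F}.
\end{equation}
After multiplication by $1-Q^2/8m^2$, each side is $\langle J^+\rangle/2P^+$
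between spin singlets. On the left this factor is the overlap of the Melosh
rotations, and on the right it is the Darwin term. Only Eq.~\eqref{eq:DYW} is
used below, so any spin-independent $G$ of order $v^2$ that satisfies it gives
the same results.

For $F$ even in $r_z$, Eq.~\eqref{eq:DYW} implies
$N\av{\cB F}\simeq S[F]+\frac{\nu}{2m}\av{\cE(1+ir_zp_z)F}$. Applying
Eqs.~\eqref{eq:eom} and \eqref{eq:Lambda} to the term with $r_zp_z$ gives
\begin{equation}\label{eq:key}
N\av{\cB F}\simeq S[F]+\Big\langle\cE\Big(\frac{\nu-\Theta}{2m}+Z\Big)F\Big\rangle,
\qquad Z=\Big(1+\frac{iQr_x}{2}\Big)\frac{p_z^2}{m^2}.
\end{equation}

\subsection{Impulse approximation}

The one-body currents lead to the following overlaps, derived in
Appendix~\ref{app:spin}. From $J^+$ with $\vec e=\hat y$, a combination of
$m_j=\pm1$,
\begin{equation}\label{eq:Vplus}
\hat V_+=2\bar m\int[\dd k]\,(1-x)\frac{\phi_\LF^*(\vec k'_\perp,x)}{m_\perp m'_\perp}
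\Big[mW_{\LF,y}+\frac{k_y\,\vec k\cdot\vec W_\LF}{m+E_k}\Big].
\end{equation}
For S waves this is the formula of Refs.~\cite{Jaus,Choi}, and it is the common
value of the extractions in Ref.~\cite{RAM}. From $J^y$, or equivalently
$J^R=J^x+iJ^y$, with $\vec e=\hat z$,
\begin{equation}\label{eq:VR}
\hat V_R=\frac{\bar m}{m_\cV}\int[\dd k]\,
\frac{\phi_\LF^*(\vec k'_\perp,x)}{x\,m'_\perp}
\big[mT_z+k'_xT_x+(2x-1)k_yT_y\big],
\end{equation}
where $\psi_\cV=\vec\sigma\cdot\vec T$. The first term is the overlap
$\psi^*_{\uparrow\downarrow-\downarrow\uparrow/\cP}\,
\psi_{\uparrow\downarrow+\downarrow\uparrow/\cV}$ of the dominant components. For
S waves the other terms are beyond order $v^2$, and Eq.~\eqref{eq:VR} agrees with
the formula of Ref.~\cite{LLMV} to this order. For D waves they must be kept,
including the convection current that they contain.

\section{Two-body currents}\label{sec:2b}

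\subsection{The form factor through order $v^2$}

We first compute $\hat V$ from the Hamiltonian of Sec.~\ref{sec:H}. Take $\vec
A=\vec\epsilon\,e^{i\vec q\cdot\vec x-i\nu t}$ with $\vec\epsilon\cdot\vec q=0$,
and put $\vec b=\vec q\times\vec\epsilon$. The current $\vec\epsilon\cdot\vec j$
is minus the interaction Hamiltonian. Acting to the left on the singlet,
$\vec\sigma_2=-\vec\sigma_1\equiv-\vec\sigma$. Five terms connect the triplet to
the singlet through relative order $v^2$. Omitting a common factor $\cB$ on the
left, they are
\begin{align}
\text{Pauli term:}\quad&
\frac{i}{2m}\vec\sigma\cdot\vec b\,
\Big[1+\kappa-\frac{u^2}{2m^2}-\frac{\vec q^{\,2}}{8m^2}\Big],\label{eq:t1}\\
\text{one-body spin-orbit:}\quad&
\frac{i\nu}{4m^2}\vec\sigma\cdot(\vec\epsilon\times\vec u),\label{eq:t2}\\
\text{substitution in }H_{\rm SO}\text{:}\quad&
\frac{1}{4m^2}\vec\sigma\cdot(\vec\epsilon\times\vec\nabla U),\label{eq:t3}\\
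\text{Wigner rotation, convection:}\quad&
\frac{i}{4m^3}\vec\sigma\cdot(\vec u\times\vec q\,)\,(\vec\epsilon\cdot\vec u),
\label{eq:t4}\\
\text{Wigner rotation, Pauli:}\quad&
-\frac{i}{8m^3}(\vec\sigma\cdot\vec q\,)(\vec b\cdot\vec u).\label{eq:t5}
\end{align}
In Eq.~\eqref{eq:t3} we used $U'+2U_1'-2U_2'=-U'$. The last two terms arise from
the factor $1+i\vec\sigma\cdot(\vec u\times\vec q\,)/4m^2$ of the moving final
state. Corrections to the spin-independent current need this factor to flip the
spin, so they are of higher order.

Equation~\eqref{eq:eom} with $A=\vec u$ turns $i\nu\vec u+\vec\nabla U$ into
$i(\vec q\cdot\vec u)\vec u/m$. Terms \eqref{eq:t2}--\eqref{eq:t4} then add up to
\[
\frac{i}{4m^3}\,\vec\sigma\cdot\big[(\vec b\times\vec u)\times\vec u\,\big]
=\frac{i}{4m^3}\big[(\vec\sigma\cdot\vec u)(\vec b\cdot\vec u)
-\vec\sigma\cdot\vec b\;u^2\big].
\]
Term \eqref{eq:t5} changes $\vec\sigma\cdot\vec u$ into $\vec\sigma\cdot\vec p$,
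and $\vec b\cdot\vec u=\vec b\cdot\vec p$. Comparison with Eq.~\eqref{eq:rest}
gives
\begin{equation}\label{eq:master}
(\vec e\cdot\vec b)\,\hat V\simeq\frac{\bar m}{m}N\Big\langle\cB\Big\{
\Big[1+\kappa-\frac{u^2}{m^2}-\frac{Q^2}{8m^2}\Big]\vec b\cdot\vec W
+\frac{(\vec b\cdot\vec p)(\vec p\cdot\vec W)}{2m^2}\Big\}\Big\rangle.
\end{equation}
Every contribution, retained or not, is analytic in $\vec q$ on the scale $mv$,
and rotational invariance makes it proportional to $\vec e\cdot\vec b$. The
accuracy of Eq.~\eqref{eq:master} is therefore uniform down to $Q=0$.

\subsection{The plus current}

Choose $\vec e=\hat y$ and $\vec b\parallel\hat y$. Equations~\eqref{eq:master}
and \eqref{eq:key} give
\begin{equation}\label{eq:true_y}
\hat V\simeq\frac{\bar m}{m}\Big\{S[W_y]+\Big\langle\cE\Big[\kappa+\frac{\nu-\Theta}{2m}
+Z-\frac{u^2}{m^2}-\frac{Q^2}{8m^2}\Big]W_y
+\cE\frac{p_y\,\vec p\cdot\vec W}{2m^2}\Big\rangle\Big\}.
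\end{equation}

To expand Eq.~\eqref{eq:Vplus}, note that $2(1-x)=1-p_z/m+O(v^3)$. The shift
$\vec k_\perp\to\vec k'_\perp$ acts as $\cE[1-iQr_xp_z/2m+O(v^2)]$; see
Eq.~\eqref{eq:shift}. Terms odd in $z$ vanish, and the product of the two
first-order corrections is $Z-p_z^2/m^2$. Hence
\begin{equation}\label{eq:imp_y}
\hat V_+\simeq\frac{\bar m}{m}\Big\{S[W_y]+\Big\langle\cE\Big[Z-\frac{p_z^2}{m^2}
-\frac{p_\perp^2+u_\perp^2}{2m^2}\Big]W_y
+\cE\frac{p_y\,\vec p\cdot\vec W}{2m^2}\Big\rangle\Big\}.
\end{equation}
Now $p_\perp^2=u_\perp^2-Qu_x+Q^2/4$, and $Qu_x$ may be replaced by $m\nu$ by
Eq.~\eqref{eq:eom}. All kinetic terms of Eqs.~\eqref{eq:true_y} and
\eqref{eq:imp_y} then coincide, and we obtain
\begin{equation}\label{eq:mainplus}
\boxed{\;\hat V\simeq\hat V_++2\kappa\av{\cE W_y}+\delta_+,\qquad
\delta_+=-\frac1m\av{\cE\,r_z\partial_zU\;W_y}.\;}
\end{equation}

This correction can be moved into the wavefunctions. Apply $e^{iK}$ to both
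states, where
\begin{equation}\label{eq:K}
K=\frac{1}{4m}(\vec\sigma_1-\vec\sigma_2)\cdot\{\hat z\times\vec p,\,f\},
\qquad f=\kappa-\frac{r_z\partial_zU}{2m}.
\end{equation}
The overlap $\langle J^+\rangle/2P^+$ changes by the matrix element of
$-i[K,\cE]$, which is $-iQ\av{\cE fW_y}/2m$. This changes $\hat V_+$ by $2\av{\cE
fW_y}$, exactly as required. Thus the one-body plus current is correct through
order $v^2$ if the Melosh angle is multiplied by $1+f$. Since $K$ is of order
$v^3$, the plus current needs the subdominant components to that order. This
makes precise the sensitivity observed in Ref.~\cite{LLMV}.

\subsection{The transverse current}

Choose $\vec e=\hat z$ and $\vec\epsilon=\hat y$, so that $\vec b=(\nu,0,Q)$. The
component $W_z$ is even in $r_z$, while $W_x$ and $W_y$ are odd. The
Schr\"odinger equation for $\phi$ allows the replacement
\[
\frac{\bar m}{2m}\to1+\frac{u^2}{2m^2}+\frac{U}{2m}-\frac{\omega}{4m}.
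\]
With Eq.~\eqref{eq:key} and $\nu=\omega+Q^2/4m$, Eq.~\eqref{eq:master} becomes
\begin{equation}\label{eq:true_z}
\begin{split}
\frac{\hat V}{2}\simeq{}&S[W_z]+\Big\langle\cE\Big[\kappa+\frac{U-\Theta}{2m}
+\frac{\omega}{4m}+Z-\frac{u^2}{2m^2}\Big]W_z\Big\rangle\\
&+\frac{\av{\cE p_z\,\vec p\cdot\vec W}}{2m^2}
-\frac{i\nu^2}{2Q}\av{\cE r_zW_x}.
\end{split}
\end{equation}
The last term comes from $\nu W_x/Q$ and the phase $e^{-i\nu r_z/2}$ in $\cB$.

In Eq.~\eqref{eq:VR} we use $\bar m/m_\cV\simeq1+\omega/4m$,
$1/2x\simeq1-p_z/m+p_z^2/m^2$, and the expansion of $\vec T$ given in
Appendix~\ref{app:spin}. This yields
\begin{equation}\label{eq:imp_z}
\begin{split}
\frac{\hat V_R}{2}\simeq{}&S[W_z]+\Big\langle\cE\Big[\frac{\omega}{4m}+Z
-\frac{u_\perp^2}{2m^2}\Big]W_z\Big\rangle
+\frac{\av{\cE p_z(p_yW_y-p_xW_x)}}{2m^2}\\
&-\frac{1}{m^2}\Big\langle\cE u_x\Big(1+\frac{iQr_x}{2}\Big)p_zW_x\Big\rangle.
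\end{split}
\end{equation}
Subtracting,
\begin{equation}
\frac{\hat V-\hat V_R}{2}\simeq\Big\langle\cE\Big[\kappa+\frac{U-\Theta}{2m}\Big]W_z\Big\rangle
+\Big\langle\cE\Big[\frac{p_x+u_x(1+iQr_x/2)}{m^2}\,p_z
-\frac{i\nu^2r_z}{2Q}\Big]W_x\Big\rangle.
\end{equation}
Two applications of Eq.~\eqref{eq:eom} give
\[
\nu^2r_z\to\frac{Q^2u_x^2r_z-4iQu_xp_z}{m^2}+\frac{iQr_z\partial_xU+2\partial_zU}{m}.
\]
The kinetic terms acting on $W_x$ then sum to
$-Q(p_z+iu_x\Lambda)/2m^2=-iQ\Lambda u_x/2m^2$, where we used
$[u_x,\Lambda]=ip_z$. This vanishes by Eq.~\eqref{eq:Lambda}. We are left with
\begin{equation}\label{eq:mainR}
\boxed{\;\begin{aligned}
\hat V&\simeq\hat V_R+2\kappa\av{\cE W_z}+\delta_R,\\
\delta_R&=\frac1m\Big\langle\cE\Big[(U-r_z\partial_zU)W_z
+\Big(r_z\partial_xU-\frac{2i}{Q}\partial_zU\Big)W_x\Big]\Big\rangle.
\end{aligned}\;}
\end{equation}
The $1/Q$ term is regular, because $\av{\partial_zU\,W_x}=0$ by axial symmetry.
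The correction needs only the dominant spin components, at leading order, so it
preserves the practical advantage of the transverse current.

For S waves $W_x$ drops out, and $\delta_R$ has a simple interpretation. For a
Coulomb potential, the Fourier transform of $U-r_z\partial_zU$ is $2\tilde
U(\vec l\,)\,l_\perp^2/\vec l^{\,2}$. This is the interference part of $\int
E_\perp^2=\int(T^{00}+T^{zz})$ for the fields of the two quarks. Binding thus
changes the plus-momentum fraction of the field by
$x_g=(U-r_z\partial_zU)/2m$. Equation~\eqref{eq:mainR} amounts to replacing $1/x$
in Eq.~\eqref{eq:VR} by $1/[x(1-x_g)]$.

\section{Results}\label{sec:results}

For radial integrals we write $\langle g\rangle_r=\int\dd r\,r^2R_\cP R_\cV\,g$.
For an S wave, $\vec W=\vec e\,R_\cV/\sqrt{4\pi}$. The angular average of $\hat
r_z^2e^{i\rho\hat r_x}$ is $j_1(\rho)/\rho$, and Eqs.~\eqref{eq:Splus} and
\eqref{eq:SR} follow. In particular, the mismatch of the two one-body formulas is
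\begin{equation}
\hat V_+-\hat V_R\simeq\frac1m\langle U j_0(\rho)\rangle_r.
\end{equation}
The prescription of Ref.~\cite{RAM} removes this mismatch by bringing $\hat V_R$
to $\hat V_+$. It leaves the error $\delta_+$, which equals $-\langle
rU'\rangle_r/3m$ at $Q=0$. Agreement between current components is therefore not
sufficient for accuracy at order $v^2$.

For a D wave, $\vec W=[3\hat r(\hat r\cdot\vec e\,)-\vec e\,]R_\cV/\sqrt{8\pi}$.
The average of $\hat r_y^2\hat r_z^2e^{i\rho\hat r_x}$ is $j_2(\rho)/\rho^2$, and
we find
\begin{equation}
\delta_+=\frac{1}{5\sqrt2\,m}\Big\langle rU'\,\frac{2j_1(\rho)-3j_3(\rho)}{\rho}\Big\rangle_r,
\qquad \delta_+(0)=\delta_R(0)=\frac{\sqrt2}{15m}\langle rU'\rangle_r.
\end{equation}
At $Q=0$ this is of order $v^2$, as is the S--D mixing that also drives these
decays. Here the two one-body formulas agree with each other, and both miss a
leading term.

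Quark models often build the LFWF from an equal-time wavefunction without the
factor $e^{iG}$. In that case Eq.~\eqref{eq:shift} shows that one must also add
$-iQ\av{\cE r_z^2\partial_xU\,\vec e\cdot\vec W}/4m$ to either formula. This term
vanishes at $Q=0$.

For Coulomb states, $U=-a/r$ with $a=C_F\alpha_s$, the integrals are elementary.
We use $\int_0^\infty\dd\rho\,e^{-s\rho}j_1(\rho)=1-s\arctan(1/s)$ and define
$A(t)=\arctan\sqrt t/\sqrt t$. For $1S\to1S$, with $t=Q^2/4m^2a^2$,
\begin{equation}\label{eq:C11}
\delta_+=-\frac{a^2}{2t}\big[1-A(t)\big],\qquad
\delta_R=\delta_+-\frac{a^2}{2(1+t)}.
\end{equation}
For $2S\leftrightarrow1S$, with $t=4Q^2/9m^2a^2$ and $R(0)>0$,
\begin{equation}
\delta_+=-\frac{2\sqrt2\,a^2}{27t}\Big[3+\frac1{1+t}-4A(t)\Big],\qquad
\delta_R=\delta_+-\frac{2\sqrt2\,a^2}{27}\frac{1+3t}{(1+t)^2}.
\end{equation}

We now turn to real photons and S waves. In Eq.~\eqref{eq:imp_z} the term
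$(p_z^2-p_\perp^2/2)/m^2$ vanishes by isotropy, and $\omega\av{W_z}$ is of higher
order. With $I=\av{W_z}$, the overlap of the two spatial wavefunctions,
\begin{equation}\label{eq:real}
\hat V_R(0)\simeq2I,\qquad
\hat V(0)\simeq2(1+\kappa)I+\frac1m\Big\langle U-\frac{rU'}{3}\Big\rangle_r.
\end{equation}
For an allowed transition $I\simeq1$. The one-body transverse current then gives
2, with no order-$v^2$ correction, whatever the potential. This is consistent
with the BLFQ values, which all lie between 1.99 and 2.04~\cite{LLMV}. Lattice
QCD gives $1.850(10)$ for $J/\psi\to\eta_c\gamma$~\cite{Lattice}. At this order
the whole departure from 2 comes from $2\kappa+\delta_R$.

For a hindered transition $\cV(nS)\leftrightarrow\cP(n'S)$, first-order
perturbation theory gives $I=\langle n'|\Delta
H_{\rm ss}|n\rangle/(E_n-E_{n'})$, where $\Delta H_{\rm ss}$ is the
triplet--singlet difference of the spin-spin interaction. This is antisymmetric
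in $n$ and $n'$. Hence $\hat V_R(0)$ has the same magnitude for
$\cV(2S)\to\cP(1S)\gamma$ and $\cP(2S)\to\cV(1S)\gamma$. The corrected magnitudes
are $|2I+\delta_R|$ and $|2I-\delta_R|$, respectively, where $I>0$ for a contact
interaction and $R(0)>0$.

For a Coulomb-plus-linear potential, $U-rU'/3$ is increasing. The product
$R_{1S}R_{2S}$ changes sign once and has zero integral, so $\delta_R<0$. The
two-body current therefore makes the first transition the weaker one.
Table~\ref{tab:hindered} shows that experiment and lattice QCD have this
ordering, while the BLFQ results have the opposite one. By
Eq.~\eqref{eq:real}, the BLFQ splitting must come from higher orders or from
departures of those wavefunctions from Eq.~\eqref{eq:LFWF}.

\begin{table}[h]
\caption{Values of $|\hat V(0)|$ for the $2S\to1S$ transitions. All entries are
quoted from the compilation in Ref.~\cite{LLMV}.}\label{tab:hindered}
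\begin{tabular}{|l|c|c|}\hline
 & BLFQ, one-body & Experiment or lattice\\ \hline
$\psi(2S)\to\eta_c(1S)\gamma$ & 0.360(74) & 0.100(8), experiment\\
$\eta_c(2S)\to J/\psi\,\gamma$ & 0.056(38) & 0.32(6)(2), lattice\\ \hline
$\Upsilon(2S)\to\eta_b(1S)\gamma$ & 0.156(30) & 0.070(14), experiment\\
$\eta_b(2S)\to\Upsilon(1S)\gamma$ & 0.080(27) & 0.11(1), lattice\\ \hline
\end{tabular}
\end{table}

\section{Cross checks}\label{sec:checks}

The first check is at $Q^2=0$. Between S states, the double commutator
$[H_0,[H_0,r^2]]$ gives $\langle rU'\rangle_r=2\langle
p^2\rangle_r/m+m\omega^2\langle r^2\rangle_r/4$. Together with the Schr\"odinger
equation, this turns Eq.~\eqref{eq:real} into
\begin{equation}
\frac{m}{\bar m}\hat V(0)\simeq(1+\kappa)I-\frac56\frac{\langle p^2\rangle_r}{m^2}
-\frac{\omega^2}{24}\langle r^2\rangle_r.
\end{equation}
This is the pNRQCD amplitude for both allowed and hindered
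transitions~\cite{BJV}, as given in Eqs.~(11)--(13) of Ref.~\cite{PS}.

The second check tests the dependence on $Q$. For $Q\gg mv$, the form factor is
given by hard gluon exchange. The QCD part of Eq.~(17) of Braaten and
Lee~\cite{BL}, with their $\langle O_1\rangle=2N_c|\phi(0)|^2$, reads in our
normalization
\begin{equation}\label{eq:BL}
\hat V(Q^2)=\frac{256\pi a\,m\,|\phi(0)|^2}{Q^4}.
\end{equation}
At lowest order in $\alpha_s$ this is exact in $Q^2/m^2$. For $mv\ll Q\ll m$, all
corrections of relative order $\eta=Q^2/8m^2$ in Eq.~\eqref{eq:master} must
therefore cancel.

The Breit potential between relative momenta $0$ and $\vec p$ is
\[
-\frac{4\pi a}{p^2}\Big[1-\frac{p^2
+(\vec\sigma_1\times\vec p)\cdot(\vec\sigma_2\times\vec p)}{4m^2}\Big],
\]
and the kinetic energy is $p^2/m-p^4/4m^3$. With $C=4\pi am\,\phi(0)$, the tails
of the wavefunctions are
\[
\tilde\phi=\frac{C}{p^4}\Big(1+\frac{p^2}{2m^2}\Big),\qquad
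\tilde W_y=\frac{C}{p^4}\quad(\vec e=\hat y\perp\vec p).
\]
In this regime $\bar m=2m$, $\vec q^{\,2}=Q^2(1+\eta/2)$, and the Lorentz factor
of the final state is $\gamma=N^2=1+\eta$. Two momentum regions contribute to
$\hat V/2$. In the first, $\vec p\approx0$ and $\vec u=\vec q/2$. In the second,
$\vec u\approx0$ and $\vec p=-\vec q/2$. They give, respectively,
\begin{align}
\phi(0)\,\tilde\phi(\vec q/2\gamma)\,(1-3\eta)&=\frac{16C\phi(0)}{Q^4}(1+\eta),\\
\gamma\,\phi(0)\,\tilde W_y(\vec q/2)\,(1-\eta)&=\frac{16C\phi(0)}{Q^4}(1-\eta).
\end{align}
The corrections cancel, and the sum reproduces Eq.~\eqref{eq:BL} with its
normalization. By the large-$t$ limit of Eq.~\eqref{eq:C11}, the one-body results
$\hat V_+$ and $\hat V_R$ would instead carry the spurious factors $1+\eta/2$ and
$1+\eta$.

\section{Summary and Discussions}\label{sec:summary}

We have completed both light-front extractions of the M1 transition form factor
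through order $v^2$, for S and D waves and for all $Q\lesssim mv$. The missing
terms are Eqs.~\eqref{eq:mainplus} and \eqref{eq:mainR}. They involve only the
static potential, the anomalous magnetic moment and the leading-order
wavefunctions. For the plus current they are equivalent to an
interaction-dependent Melosh rotation. For the transverse current and S waves,
the potential term accounts for the plus momentum carried by the field. The
corrected form factor connects the pNRQCD result for real photons to the
hard-scattering regime.

The derivation is an expansion in $v$ based on the Hamiltonian of
Sec.~\ref{sec:H}. For strongly coupled states, further $1/m^3$ operators may
contribute at the same order, so the comparison with charmonium in
Table~\ref{tab:hindered} is only qualitative. The formulas also assume LFWFs with
the rotational structure of Eq.~\eqref{eq:LFWF}. We have not evaluated them with
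BLFQ wavefunctions. Such an evaluation should first test that structure, for
which the relation $\hat V_R(0)\simeq2I$ provides a simple criterion.

\appendix
\section{Spin algebra}\label{app:spin}

In the matrix notation, the spin overlap is $\frac12{\rm Tr}\,\psi'^\dagger\psi$,
and $\vec\sigma_1$ acts by left multiplication. We drop the label LF in this
appendix. Equation~\eqref{eq:LFWF} gives
$\psi_\cP=(m+i\vec\sigma\cdot\vec a)\phi/m_\perp$ and
$\psi_\cV=s+\vec\sigma\cdot\vec T$, with
\begin{equation}
s=\frac{i\vec a\cdot\vec W}{m_\perp},\qquad
\vec T=\frac1{m_\perp}\Big[m\vec W
+\frac{k_\perp^2\vec W-\vec a\,(\vec a\cdot\vec W)-k_z\vec W\times\vec a}{m+E_k}\Big].
\end{equation}
It follows that $ms=i\vec a\cdot\vec T$ and
\begin{equation}
T_y=\frac1{m_\perp}\Big[mW_y+\frac{k_y\,\vec k\cdot\vec W}{m+E_k}\Big],\qquad
T_z\simeq W_z-\frac{k_z\,\vec k_\perp\cdot\vec W}{2m^2},\qquad
\vec T_\perp=\vec W_\perp+O(v^2).
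\end{equation}
Since $\vec a'=\vec a+(1-x)Q\hat y$,
\begin{equation}\label{eq:tr1}
\tfrac12{\rm Tr}\,\psi_\cP'^\dagger\psi_\cV=-i(1-x)Q\,\frac{\phi'^*T_y}{m'_\perp}.
\end{equation}
The integral of Eq.~\eqref{eq:tr1} is $\langle J^+\rangle/2P^+$, which equals
$-iQ\hat V_+/2\bar m$ by Eq.~\eqref{eq:rest}. This gives Eq.~\eqref{eq:Vplus}.

At $q^+=0$ the light-front spinors give $\bar u\gamma^yu=2k_y+iQ\sigma_z$, so
\[
\hat V_R=\frac{\bar m}{m_\cV}\int\frac{[\dd k]}{x}\,
\tfrac12{\rm Tr}\,\psi_\cP'^\dagger\Big(\sigma_z-\frac{2ik_y}{Q}\Big)\psi_\cV.
\]
For $\vec e=\hat z$ we have $\vec a\cdot\vec W=0$, and therefore $s=0$. The
$\sigma_z$ term contributes $\phi'^*(mT_z+\vec k'_\perp\cdot\vec T)/m'_\perp$. By
Eq.~\eqref{eq:tr1}, the convection term contributes
$-2(1-x)\phi'^*k_yT_y/m'_\perp$. Their sum gives Eq.~\eqref{eq:VR}.

\section{The Drell--Yan--West identity}\label{app:DYW}

The shift in $S[F]$ is the operator $\exp[iQ(1-x)d_x]$, where
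$d_x=i\partial/\partial k_x$ at fixed $x$. At fixed $x$, $\partial k_z/\partial
k_x=k_xk_z/m_\perp^2$. In the representation with measure $\dd^3k$ we therefore
have $d_x\simeq r_x+p_x\xi/m^2$, with $\xi=r_zp_z-i/2$. In addition,
$e^{-iG}r_xe^{iG}\simeq r_x-r_z^2\partial_xU/4m$. Put $\theta=Q/2m$,
$A_1=u_xr_z$ and $A_2=r_xp_z$. Expanding the exponential,
\begin{equation}\label{eq:shift}
S[F]\simeq\Big\langle\cE\Big[1-i\theta A_2-\frac{\theta^2}{2}A_2^2
+\frac{iQ}{2m^2}\Big(u_x-\frac Q4\Big)\xi-\frac{iQ}{8m}r_z^2\partial_xU\Big]F\Big\rangle.
\end{equation}

The right side of Eq.~\eqref{eq:DYW} is
\[
\Big\langle\cE\Big[1+\frac{p_z}{m}-\frac{i\nu r_z}{2}-\frac{\nu^2r_z^2}{8}
-\frac{i\nu\xi}{2m}-\frac{\theta^2}{2}\Big(\frac12+ir_xu_x\Big)\Big]F\Big\rangle.
\]
With $w=Qu_x/m$, Eq.~\eqref{eq:eom} gives the replacements
\begin{gather*}
\nu r_z\to wr_z-\frac{2ip_z}{m},\qquad
\nu\xi\to w\xi-\frac{2ip_z^2}{m}+i\Theta,\\
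\nu^2r_z^2\to w^2r_z^2-\frac{8iw\xi}{m}-\frac{8p_z^2}{m^2}
+\frac{iQr_z^2\partial_xU+4\Theta}{m}.
\end{gather*}
The right side then becomes
\begin{equation}\label{eq:rhs}
\Big\langle\cE\Big[1-i\theta A_1-\frac{\theta^2}{2}A_1^2+\frac{iQ}{2m^2}u_x\xi
-\frac{\theta^2}{2}\Big(\frac12+ir_xu_x\Big)-\frac{iQ}{8m}r_z^2\partial_xU\Big]F\Big\rangle.
\end{equation}
Finally, $A_1-A_2=\Lambda$, $A_1^2-A_2^2=\Lambda(A_1+A_2)-[A_1,A_2]$ and
$[A_1,A_2]=\frac12+ir_xu_x-i\xi$. The difference between Eqs.~\eqref{eq:shift}
and \eqref{eq:rhs} is thus $\av{\cE\Lambda\,[i\theta+\theta^2(A_1+A_2)/2]F}$,
which vanishes by Eq.~\eqref{eq:Lambda}. This establishes Eq.~\eqref{eq:DYW}.

\end{document}
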